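# A short proof that the radical border basis algorithm is correct

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lasserre, Laurent, Mourrain, Rostalski and Trébuchet gave an algorithm that computes a border basis of the real radical of an ideal with finitely many real zeros, or of the radical of an ideal with finitely many complex zeros. We give a short proof that it terminates and is correct. We let the algorithm run forever and check that the rules which persist form a border basis. In the real case we check directly that they generate a real ideal. The proof uses only linear algebra and the two classical Nullstellensätze.

## 1. Introduction

The main theorem of [1], Propositions 6.4 and 6.5, states that the $\mathbb K$-radical border basis algorithm terminates and is correct for $\mathbb K=\mathbb R$ and $\mathbb K=\mathbb C$. All numbering from [1] refers to the arXiv version.

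**Previous work.** The algorithm uses small moment matrices, indexed by candidate basis monomials. Over $\mathbb R$, the proof in [1] has three stages:

1. It establishes a normal form in each bounded degree.
2. It uses this normal form to compare the small matrices with the full moment matrices.
3. It invokes the theorem of Lasserre, Laurent and Rostalski [2] that the generic kernels of the full matrices eventually generate the real radical.

Over $\mathbb C$, it invokes the termination theorem of Mourrain and Trébuchet [4].

Baldi and Mourrain [5, §3] give a short proof of the theorem used in the third stage, and Baumbach and Bender [7] extend that theorem to toric varieties. Abril Bucero and Mourrain [6, §3] revisit the second stage. I know of no earlier proof for this algorithm that avoids the three stages.

**What is new.** The theorem is that of [1], and the contribution is the proof. A single statement about the limit of an endless run, Proposition 3, gives termination and correctness over both fields. Each condition to be checked in the limit involves finitely many monomials, so it is eventually tested by the algorithm.

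| Ingredient of the proof in [1] | Here |
|---|---|
| Commutation theorems, proved degree by degree (2.9, 2.12, 2.13) | One identity, used only in the limit |
| Stabilisation of the full moment hierarchy (4.10, from [2]) | Not needed |
| Comparison and monotonicity of kernels (4.8, 6.1, 6.2) | Not needed |
| Real and complex generic kernels (4.5–4.7, 4.9) | One rank argument |
| Separate argument for a run that stops (6.3) | A case of the limit argument |
| Termination of the ordinary border basis algorithm (from [4]) | A case of the limit argument |

The proof also closes a gap. The comparison lemma [1, Lemma 6.2] fails as stated for some monomial sets that the algorithm can produce (Section 4).

**Borrowed ideas.** Studying persistent rules follows Huet's treatment of Knuth–Bendix completion [8]. That low degrees eventually stop changing is also used in [1]. Lemma 1 is the argument of [1, Theorem 4.6], applied to both fields. The map $p\mapsto p(X)1$ is Mourrain's [3]. The final trace computation is classical and follows [1, 9]. All of these steps are proved below.

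## 2. The algorithm and the theorem

Let $\mathbb K\in\{\mathbb R,\mathbb C\}$ and $R=\mathbb K[x_1,\dots,x_n]$. The input is a finite set $F\subset R$ of maximum degree $\delta$. Let $I=(F)$, let $V\subseteq\mathbb K^n$ be its zero set, and let $\mathcal I(V)$ be the ideal of polynomials vanishing on $V$. We use two textbook results.

- **Hilbert's Nullstellensatz** [11, §4.1]. Over $\mathbb C$, $p\in\mathcal I(V)$ if and only if $p^k\in I$ for some $k\ge1$. That is, $\mathcal I(V)=\sqrt I$.
- **Real Nullstellensatz** [10, §4.1]. Over $\mathbb R$, $p\in\mathcal I(V)$ if and only if $p^{2k}+\sum_jq_j^2\in I$ for some $k\ge1$ and $q_j\in R$. That is, $\mathcal I(V)=\sqrt[\mathbb R]{I}$.

### Rules and reduction

For $P\subseteq R$, write $\langle P\rangle$ for its linear span and $P_d$ for its elements of degree at most $d$. Put $P^+=P\cup x_1P\cup\dots\cup x_nP$ and $P\cdot P=\{pq:p,q\in P\}$.

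A set $B$ of monomials is *connected to 1* if $1\in B$ and every other element has the form $x_ib$ with $b\in B$. Its *border* is $\partial B=B^+\setminus B$. A *rule* for $m\in\partial B$ is a polynomial $m-r_m$ with $r_m\in\langle B\rangle$ and $\deg r_m\le\deg m$. A set $G$ of rules is *complete* if it has exactly one rule for each border monomial. It is a *border basis* if, in addition, $R=\langle B\rangle\oplus(G)$.

To *reduce* a polynomial $p$ by $G$ is to make successive substitutions $m'm\mapsto m'r_m$. Any result $\bar p$ satisfies

$$
\deg p\le d\quad\Longrightarrow\quad \deg\bar p\le d\ \text{ and }\ p-\bar p\in(G_d). \tag{1}
$$

If $G$ has rules for all of $(\partial B)_t$, then polynomials of degree at most $t$ reduce into $\langle B\rangle$, and those of degree $t+1$ reduce into $\langle B^+\rangle$. This follows by induction on the degree: reducing the factor $m$ of $x_im$ gives an element of $\langle B^+\rangle$, to which one applies the available rules.

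### The algorithm

A *state* $(t,B,G)$ consists of an integer $t\ge0$, a set $B$ of monomials of degree at most $t$ that is connected to 1, and a set $G$ with exactly one rule for each monomial of $(\partial B)_t$. Start from $(0,\{1\},\emptyset)$ and repeat the following *round*, in exact arithmetic.

**Step 1 (generic kernel).** Choose $S$ with $B_{\lfloor t/2\rfloor}\subseteq S\subseteq B$ such that each $m\in S\cdot S$ reduces to some $\bar m\in\langle B\rangle$. Take $S=B$ if $G$ is complete.

Let $\mathcal L$ be the set of linear forms $\Lambda$ on $\langle S\cdot S\rangle$ satisfying

$$
\Lambda(m)=\Lambda(\bar m)\quad\text{whenever } m\in S\cdot S\text{ and }\bar m\in\langle S\cdot S\rangle. \tag{2}
$$

Put $H_\Lambda=(\Lambda(ss'))_{s,s'\in S}$. Over $\mathbb R$, also require $\Lambda(1)=1$ and $H_\Lambda\succeq0$. Choose $\Lambda\in\mathcal L$ with $H_\Lambda$ of maximum rank, and let $K=\ker H_\Lambda\subseteq\langle S\rangle$. If $\mathcal L=\emptyset$, let $K=\langle1\rangle$.

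**Step 2 (relations).** Reduce each $f\in F_{t+1}$ to $\bar f\in\langle B^+\rangle$, with $\bar f\in\langle B\rangle$ if $\deg f\le t$. Let $\bar F$ be the set of results, and put

$$
W=\langle G^+\cup\bar F\cup K\rangle\cap\langle B^+\rangle .
$$

**Step 3 (lowest dependence).** Let $e$ be the least degree of a nonzero element of $W\cap\langle B\rangle$, or $e=t+1$ if there is none. If $e=0$, exit with output $(\emptyset,\{1\})$, which represents the unit ideal.

**Step 4 (update).** Pass to a state $(u,B',G')$ such that

$$
e\le u\le t+1,\qquad B_{e-1}\subseteq B',\qquad G'\subseteq W,\qquad \langle B^+\rangle_u=\langle B'\rangle\oplus W_u .
$$

**Step 5 (test).** Stop if $(B',G')=(B,G)$ and $u>\delta$.

Over $\mathbb R$, the output is $(B,G)$. Over $\mathbb C$, one more step follows, using the last $\Lambda$.

**Socle step.** Write $B=\{b_1,\dots,b_r\}$. Put $b_i^*=\sum_j(H_\Lambda^{-1})_{ij}b_j$ and $\Delta=\sum_ib_ib_i^*$. Let $N\subset\langle B\rangle$ be a basis of the kernel of the matrix $\big(\Lambda(\overline{\Delta b_ib_j})\big)_{i,j}$. Run the ordinary border basis algorithm on $G\cup N$ and return its output. The ordinary algorithm is the loop above with Step 1 replaced by $K=0$.

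Step 4 can always be carried out with $u=e$. Modulo $W$, the set $B_{e-1}$ is a basis of $\langle B^+\rangle_{e-1}$. Extend it by monomials of degree $e$ to a basis $B'$ of $\langle B^+\rangle_e$ modulo $W$. Since $(B^+)_e=(B_{e-1})^+$, the set $B'$ is connected to 1 and $(\partial B')_e\subseteq B^+$. Keep the rules of degree below $e$, and obtain those of degree $e$ by projecting onto $\langle B'\rangle$ along $W_e$.

**Correspondence with [1].** These are Algorithms 5.3–5.5 of [1], with the following conventions made explicit.

- The constraints (2) are those of [1, Definition 5.1]. For the reduction of [1, Definition 2.7], the maximal set $S$ is $B_{\lfloor t/2\rfloor}$, or $B$ when $G$ is complete. We allow larger sets and any order of reduction.
- Our $u$ is the $t''+1$ of [1]. Its Algorithm 5.2 takes $u=e$, while Algorithm 5.3 maximises $u$ up to a cut-off that is at least $e$. Both choices are allowed here. The condition $B_{e-1}\subseteq B'$ comes from the description of the update in [1, §5.2].
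- Every round includes the kernel step. An empty minimum of degrees means $t+1$, and monomials above the current degree are not stored. We have spelled out the exit for the unit ideal.

No monomial order is assumed, and $B$ need not be closed under division.

> **Theorem.** Suppose that $V$ is finite. For all choices made in the rounds, the algorithm terminates. It returns a set $B$ connected to 1 and a border basis $G$ for $B$, with
> $$R=\langle B\rangle\oplus(G),\qquad (G)=\begin{cases}\sqrt[\mathbb R]{I}&\text{if }\mathbb K=\mathbb R,\\ \sqrt I&\text{if }\mathbb K=\mathbb C.\end{cases}$$
> When $V=\emptyset$, the output is understood to be $(\emptyset,\{1\})$.

In the real case the complex zero set may be infinite.

## 3. Proof

**Lemma 1.** *In every round, $W\subseteq\mathcal I(V)$.*

*Proof.* By induction on the rounds, $G\subseteq\mathcal I(V)$. Hence $G^+$ and $\bar F$ vanish on $V$, and it remains to treat $K$.

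Let $v\in V$. Evaluation at $v$ is an element $\varepsilon_v$ of $\mathcal L$. So $\mathcal L\neq\emptyset$, and $\Lambda'=(\Lambda+\varepsilon_v)/2$ lies in $\mathcal L$. Suppose $p\in K$ and $p(v)\ne0$. Every $q\in\ker H_{\Lambda'}$ satisfies

$$0=2\Lambda'(pq)=p(v)q(v),$$

so $q(v)=0$, and therefore $q\in K$. Thus $\ker H_{\Lambda'}$ is a subspace of $K$ that omits $p$. This contradicts the maximality of the rank. ∎

In particular, the exit in Step 3 occurs only if $V=\emptyset$, and its output is then correct.

An *endless run* is an infinite sequence of rounds from the initial state, with Step 5 ignored. "In late rounds" means in all but finitely many of them.

**Lemma 2.** *A round leaves $B_d$ and $G_d$ unchanged for $d<e$. If $e\le t$, it decreases $|B_e|$. In an endless run, $e\to\infty$ and $t\to\infty$.*

*Proof.* Let $d\le t$. Modulo $W$, the set $B_d$ spans $\langle B^+\rangle_d$, and $B'_d$ is independent in this space. So $|B'_d|\le|B_d|$. The inequality is strict if $d=e$, because $B_e$ is then dependent.

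If $d<e$, then $B_d\subseteq B'_d$, so these sets are equal. The old and new rules for a border monomial of degree at most $d$ differ by an element of $W\cap\langle B_d\rangle=0$. Hence $G'_d=G_d$.

Each $t$ is at least the preceding $e$. If $d=\liminf e$ were finite, then $t\ge d$ in late rounds. From then on $|B_d|$ would never increase and would decrease infinitely often, which is impossible. ∎

So in an endless run each pair $(B_d,G_d)$ is eventually constant. Let $B^\infty$ and $G^\infty$ be the unions over $d$ of these final values. Then $B^\infty$ is connected to 1, and $G^\infty$ is a complete set of rules for it. Both sets may be infinite. Put

$$A=\langle B^\infty\rangle,\qquad J=(G^\infty).$$

Since $e\to\infty$, we have the following principle.

$$
\text{An element of } A \text{ that lies in } W \text{ in late rounds is zero.} \tag{$*$}
$$

The next proposition applies it three times, to the three sources $G^+$, $\bar F$ and $K$ of relations in $W$.

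**Proposition 3.** *In an endless run, whether or not $V$ is finite:*

*(a) $R=A\oplus J$.*

*(b) $I\subseteq J\subseteq\mathcal I(V)$.*

*(c) Over $\mathbb R$, if $\sum_jq_j^2\in J$, then every $q_j\in J$. Consequently $J=\mathcal I(V)$.*

*Proof.* (a) Define linear maps $X_i:A\to A$ by multiplying by $x_i$ and replacing each border monomial $m$ by $r_m$. Then $x_ia-X_ia\in\langle G^\infty\rangle$ for $a\in A$, so

$$
x_ix_ja-X_iX_ja=x_i(x_ja-X_ja)+(x_iX_ja-X_iX_ja)\in\langle(G^\infty)^+\rangle .
$$

Exchanging $i$ and $j$ and subtracting gives $X_iX_ja-X_jX_ia\in A\cap\langle(G^\infty)^+\rangle$. Only finitely many monomials and rules are involved, so this element lies in $W$ in late rounds. By $(*)$, the $X_i$ commute.

Define $\pi(p)=p(X_1,\dots,X_n)1$. Since $\pi(x_ip)=X_i\pi(p)$, the kernel of $\pi$ is an ideal. The same identity and connectedness give $\pi(b)=b$ for $b\in B^\infty$, by induction on the degree. For a border monomial $m=x_ib$, they give $\pi(m)=X_ib=r_m$. Thus $\pi$ fixes $A$ and kills $J$, so $A\cap J=0$. Reduction gives $R=A+J$. This proves (a), and $\pi$ is the projection onto $A$ along $J$.

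By (1), for any fixed $p$, every reduction $\bar p\in\langle B\rangle$ computed in a late round equals $\pi(p)$.

(b) For $f\in F$, we have $\pi(f)=\bar f\in W$ in late rounds. By $(*)$, $\pi(f)=0$, so $f\in J$. The second inclusion follows from Lemma 1.

(c) Put $a_j=\pi(q_j)$ and $\sigma=\sum_ja_j^2$, so that $\sigma\in J$. Since $S\supseteq B_{\lfloor t/2\rfloor}$, any finite subset of $B^\infty$ lies in $S$ in late rounds. Apply this to the monomials of the $a_j$ and of the $\pi(m)$, where $m$ ranges over the monomials of $\sigma$. As $S\subseteq S\cdot S$, the constraint (2) applies to each such $m$ in late rounds. Hence

$$
\sum_j\Lambda(a_j^2)=\Lambda(\sigma)=\Lambda(\pi(\sigma))=0 .
$$

Since $H_\Lambda\succeq0$, each $a_j$ lies in $K\subseteq W$. By $(*)$, $a_j=0$, so $q_j\in J$.

Now let $p\in\mathcal I(V)$. The Real Nullstellensatz and (b) give a relation $p^{2k}+\sum_jh_j^2\in J$. Thus $p^k\in J$, and so $p^{2^k}\in J$. Applying the first assertion $k$ more times gives $p\in J$. ∎

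### Proof of the theorem

**Termination.** Suppose the loop never ends. By Proposition 3, together with Hilbert's Nullstellensatz over $\mathbb C$, every element of $\mathcal I(V)$ has a power in $J$. This applies to $\prod_{v\in V}(x_i-v_i)$ for each $i$. So $R/J$ is finite-dimensional, and $B^\infty$ is finite by (a).

Take $d$ larger than all degrees in $B^\infty$. In late rounds $B_d=B^\infty$ has no monomial of degree $d$. Connectedness then gives $B=B^\infty$, and hence $G=G^\infty$. Since $u\to\infty$, the test in Step 5 is eventually met, a contradiction.

**The state at which the loop stops.** The exit in Step 3 has been dealt with, so suppose the loop stops in Step 5. Since $B'=B$, Lemma 2 gives $e=u=t+1$. Therefore $t\ge\delta$, the set $G=G'$ is complete, $S=B$, and $K\subseteq W\cap\langle B\rangle=0$.

The last round can thus be repeated forever, with the same reductions and the same $\Lambda$, changing only $t$. This is an endless run with limit $(B,G)$. By Proposition 3, $G$ is a border basis of $J=(G)$, and $I\subseteq J\subseteq\mathcal I(V)$. Over $\mathbb R$ we have $J=\mathcal I(V)$, and the proof is complete.

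**The socle step over $\mathbb C$.** Since $K=0$, the matrix $H_\Lambda$ is invertible. The form $\lambda=\Lambda\circ\pi$ vanishes on $J$, and it agrees with $\Lambda$ on $B\cdot B$ by (2). So $\lambda(b_jb_i^*)$ is $1$ for $i=j$ and $0$ otherwise. In other words, $\lambda(p\,b_i^*)$ is the $b_i$-coordinate of $p$ in $R/J$. The trace of multiplication by $p$ on $R/J$ is therefore

$$
\operatorname{Tr}(p)=\sum_i\lambda(p\,b_ib_i^*)=\lambda(\Delta p).
$$

Hence $\langle N\rangle$ consists of those $p\in\langle B\rangle$ with $\operatorname{Tr}(pq)=0$ for all $q$. This condition says exactly that $p$ is nilpotent modulo $J$. Indeed, if $p$ is nilpotent, then so is $pq$, and its trace is zero. Conversely, if $\operatorname{Tr}(p^k)=0$ for all $k\ge1$, then $p$ is nilpotent by Newton's identities. Since $R=\langle B\rangle\oplus J$, we obtain

$$(G\cup N)=\sqrt J=\mathcal I(V).$$

Finally, Lemmas 1 and 2 and Proposition 3(a),(b) hold unchanged when Step 1 is replaced by $K=0$. So do the two arguments above on termination and on the stopping state. On the input $G\cup N$, the ordinary algorithm therefore stops with a border basis of an ideal between $(G\cup N)$ and $\mathcal I(V)$. Both equal $\sqrt I$. ∎

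## 4. Remarks

**Infinite real varieties.** Proposition 3 does not assume that $V$ is finite. If $V\subseteq\mathbb R^n$ is infinite, the algorithm cannot stop, since $R/\mathcal I(V)$ is infinite-dimensional. Its states still converge, degree by degree, to a border basis of $\sqrt[\mathbb R]{I}$.

**Other fields.** As in [1], the real case holds over any real closed field, with the same proof. The complex case holds over any field of characteristic zero, with $V$ taken in the algebraic closure. Indeed, the maximum rank in a linear space of matrices over an infinite field is unchanged by field extension. So every run is also a run over the algebraic closure, where the proof applies.

**The comparison with full moment matrices.** Lemma 6.2 of [1] asserts that, when $G$ defines a normal form in degree $2s$, the generic positive kernels on $B_s$ and on $R_s$ agree modulo the multiples of $G$ of degree at most $s$. Take $s=1$ and

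$$
B=\{1,x,y,xy,xz\},\qquad G=\{z-x,\ x^2-xz,\ y^2+xz,\ yz-xy\}.
$$

This state can arise after two rounds on the input $\{z-x,\ x^2+y^2\}$. The hypothesis holds: the relations of degree at most 2 amount to $z=x$ and $y^2=-x^2$, and $B$ is a basis of $R_2$ modulo them.

Since $x^2+y^2\in\langle G\rangle$, the kernel of the full matrix contains $x$ and $y$. For $S=B_1$, however, $x^2$ and $y^2$ reduce to $\pm xz\notin\langle S\cdot S\rangle$. So (2) imposes no constraint, the identity matrix is feasible, and the generic kernel is zero. Thus the two kernels disagree. Proposition 3(c) is unaffected, because it waits until $S$ contains all the monomials it needs.

**The role of the Real Nullstellensatz.** Any proof must use or reprove it, because the statement in [1] implies it. If $V=\emptyset$, that statement makes $R/\sqrt[\mathbb R]{I}$ finite-dimensional. A finite-dimensional quotient by a real ideal is a product of copies of $\mathbb R$, and each factor would give a point of $V$. So $1\in\sqrt[\mathbb R]{I}$. This is the weak Real Nullstellensatz, from which the full form follows by Rabinowitsch's trick.

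## References

1. J. B. Lasserre, M. Laurent, B. Mourrain, Ph. Rostalski, Ph. Trébuchet, *Moment matrices, border bases and real radical computation*, arXiv:1112.3197; journal version in J. Symbolic Comput. 51 (2013), 63–85.
2. J. B. Lasserre, M. Laurent, Ph. Rostalski, *Semidefinite characterization and computation of zero-dimensional real radical ideals*, Found. Comput. Math. 8 (2008), 607–647.
3. B. Mourrain, *A new criterion for normal form algorithms*, AAECC 1999, Lecture Notes in Comput. Sci. 1719, Springer.
4. B. Mourrain, Ph. Trébuchet, *Generalized normal forms and polynomial system solving*, Proc. ISSAC 2005.
5. L. Baldi, B. Mourrain, *Computing real radicals by moment optimization*, Proc. ISSAC 2021; arXiv:2102.09367.
6. M. Abril Bucero, B. Mourrain, *Border basis relaxation for polynomial optimization*, arXiv:1404.5489.
7. T. Baumbach, M. Bender, *The moment method for computing real points of sparse polynomial systems*, arXiv:2609.33313.
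8. G. Huet, *A complete proof of correctness of the Knuth–Bendix completion algorithm*, J. Comput. System Sci. 23 (1981), 11–21.
9. I. Janovitz-Freireich, Á. Szántó, B. Mourrain, L. Rónyai, *Moment matrices, trace matrices and the radical of ideals*, Proc. ISSAC 2008.
10. J. Bochnak, M. Coste, M.-F. Roy, *Real Algebraic Geometry*, Springer, 1998.
11. D. Cox, J. Little, D. O'Shea, *Ideals, Varieties, and Algorithms*, 2nd ed., Springer, 1997.
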